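\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\title[Harnack's inequality for singular equations]{Intrinsic Harnack's inequality for singular parabolic equations in non-divergence form with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove forward, backward and elliptic Harnack's inequalities for singular parabolic equations of $p$-Laplace type in non-divergence form, with no regularity assumed of the coefficients. The range of exponents is optimal. H\"older continuity and a Harnack-type estimate are obtained in the whole singular range.
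\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the intrinsic Harnack's inequality for
\begin{equation}\label{eq:lin}
\partial_t u=\abs{\nabla u}^{q-2}\Tr(A\,D^2u),\qquad \lambda I\le A\le \Lambda I,
\end{equation}
in dimension $n\ge2$, where the matrix $A$ may depend on $x$, $t$ and the solution in an arbitrary way. Our concern is the singular range $1<q<2$. We show that non-negative solutions satisfy
\begin{equation}\label{eq:harnack}
\gamma^{-1}\sup_{B_r(x_0)}u(\cdot,t_0-\theta r^q)\le u(x_0,t_0)\le\gamma\inf_{B_r(x_0)}u(\cdot,t_0+\theta r^q),
\qquad \theta=c\,u(x_0,t_0)^{2-q},
\end{equation}
if $q>2-\frac{2\lambda}{(n-1)\Lambda}$, and that this threshold is sharp. We also show that solutions are H\"older continuous for every $q>1$.

For singular equations in divergence form such results are due to DiBenedetto and his collaborators. We refer to \cite{D} for the $p$-parabolic equation and to \cite{DGV10,DGV12} for measurable coefficients. In non-divergence form, Kurkinen and Siltakoski \cite{KS} proved \eqref{eq:harnack} for the model equation
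\begin{equation}\label{eq:model}
\partial_t u=\abs{\nabla u}^{q-2}\big(\Delta u+(p-2)\Delta_\infty^{\mathrm N}u\big),
\qquad q>\max\Big\{1,\frac{2(n-p)}{n-1}\Big\},
\end{equation}
where $p>1$ and $\Delta_\infty^{\mathrm N}$ is the normalized infinity Laplacian. The forward inequality for $q>2$ had been obtained by Parviainen and V\'azquez \cite{PV}, and the elliptic inequality for $q<2$ is in \cite{KPS}. The argument of \cite{KS} starts from the regularity estimates of \cite{IJS}. These, like their fully nonlinear counterparts in \cite{LLY}, concern a fixed translation invariant operator and do not apply to \eqref{eq:lin}.

For rough coefficients, the case $q=2$ is the theorem of Krylov and Safonov \cite{KrS}, see also \cite{WL}. The case $q>2$ was settled by Arya and Julin \cite{AJ}. Their basic measure estimate covers all $q>1$, but the rest of their proof requires $q>2$. As far as we know, neither Harnack's inequality nor a H\"older estimate was available for \eqref{eq:lin} for any $q<2$.

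The difficulty is that an intrinsic cylinder at level $\ell$ has height $\ell^{2-q}r^q$. For $q<2$ this grows with $\ell$, so the cylinders needed in an iteration over level sets leave any fixed time interval. Moreover, positivity can die out in finite time, so information obtained at an earlier time may be lost. We use a covering argument in the style of Savin \cite{Sa} and Y.~Wang \cite{WY} and keep the loss at the top of the cylinder as an error term. This error is negligible in a long cylinder. We create a long cylinder by an exponential change of variables, a device taken from the expansion of positivity in \cite{DGV12}, and apply it to $u$ and $1-u$ at the same time. The result is the H\"older estimate.

To pass to Harnack's inequality, we follow the scheme of \cite{D,KS}: locate a point where $u$ is nearly maximal, bound $u$ from below near it, and spread the bound with a comparison function. We construct a single compactly supported self-similar subsolution whose height is the power $-a$ of its radius, with $q+a(q-2)>0$. This inequality makes the heights of the cylinders in the search for the maximal point summable. As a result, we need no substitute for the integral Harnack's inequality of the divergence form theory.

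\subsection{Results}
Let $\M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. As usual, we replace the equation by two inequalities,
\begin{equation}\label{eq:main}
\abs{\nabla u}^{q-2}F(\nabla u,D^2u)\le\partial_tu\le\abs{\nabla u}^{q-2}\M^+(D^2u)
\quad\text{in an open set }\Om\subset\R^{n+1}.
\end{equation}
We assume that for $\xi\ne0$, symmetric matrices $X,Y$ and $s_1,s_2>0$,
\begin{equation}\label{eq:F1}
F(s_1\xi,s_2X)=s_2F(\xi,X),\qquad \M^-(Y)\le F(\xi,X+Y)-F(\xi,X)\le\M^+(Y),
\end{equation}
and we fix a number $N>1$ such that
\begin{equation}\label{eq:F2}
F(e,N\,e\otimes e-I)\ge0\quad\text{for all unit vectors }e.
\end{equation}
The number $N$ acts as a dimension: for $N>2$, condition \eqref{eq:F2} says that $\abs x^{2-N}$ is a stationary subsolution away from the origin. Our range condition is
\begin{equation}\label{eq:range}
q>1\quad\text{and}\quad(2-q)(N-1)<2 .
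\end{equation}

There are two main examples. The choice $F=\M^-$ and $N=N_0:=1+(n-1)\Lambda/\lambda$ covers \eqref{eq:lin} and its fully nonlinear versions, and gives the threshold stated above. The choice $F(\xi,X)=\Tr X+(p-2)\abs\xi^{-2}\langle X\xi,\xi\rangle$ and $N=1+\frac{n-1}{p-1}$ covers \eqref{eq:model}, and then \eqref{eq:range} is exactly the range in \eqref{eq:model}. The latter range does not change if the right side of the equation is multiplied by an arbitrary coefficient with values in $[k_1,k_2]\subset(0,\infty)$, since we can pass to $\min\{k_1F,k_2F\}$.

To keep track of stability, we let $q$ vary in a compact interval $J\subset(1,\infty)$. A constant is \emph{universal} if it lies between two positive bounds that depend only on $n,\lambda,\Lambda$ and $J$. When a statement assumes \eqref{eq:range} or $q<2$, the assumption is made for all of $J$, and under \eqref{eq:range} the bounds may also depend on $N$. We write $z_0=(x_0,t_0)$ and
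\[
Q_r^-(\theta)=B_r\times(-\theta r^q,0],\qquad Q_r(\theta)=B_r\times(-\theta r^q,\theta r^q).
\]

\begin{theorem}\label{thm:harnack}
Assume \eqref{eq:range}. There is a universal $c_*$ such that for each $c\ge c_*$ the following holds with constants $\gamma,\sigma>1$ that are universal up to a dependence on $c$. If $u\ge0$ solves \eqref{eq:main}, $u(z_0)>0$, $\theta=c\,u(z_0)^{2-q}$ and $z_0+Q_{\sigma r}(\theta)\subset\Om$, then \eqref{eq:harnack} holds.

If in addition $q<2$, then every $c>0$ is allowed, and
\begin{equation}\label{eq:elliptic}
\sup_{z_0+Q_r(\theta)}u\le\gamma\inf_{z_0+Q_r(\theta)}u .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{KS}, with the same range and with constants that are stable as $q\to2$. Supersolutions satisfy a weak form of the inequality.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:range}. There are universal $\eps,c,\gamma,\sigma$ with the following property. Suppose that $u\ge0$ satisfies the left inequality in \eqref{eq:main}, $M>0$, $u(z_0)\le M$, $\theta=cM^{2-q}$ and $z_0+Q^-_{\sigma r}(\theta)\subset\Om$. Then
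\[
\Big(\frac1{\abs Q}\int_Qu^\eps\,dx\,dt\Big)^{1/\eps}\le\gamma M,\qquad Q=B_r(x_0)\times(t_0-2\theta r^q,t_0-\theta r^q).
\]
\end{theorem}

The next two results do not need the range condition.

\begin{theorem}\label{thm:holder}
Let $q>1$. There is a universal $\nu\in(0,1)$ with the following property. If $u$ solves \eqref{eq:main}, $\omega>0$, $z_0+Q_r^-(\omega^{2-q})\subset\Om$ and the oscillation of $u$ in this cylinder is at most $\omega$, then
\[
\osc_{z_0+Q^-_\rho(\omega^{2-q})}u\le2\omega\Big(\frac\rho r\Big)^{\nu}\qquad\text{for }0<\rho\le r .
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $1<q<2$. There are universal $\gamma,\beta$ with the following property. If $u\ge0$ solves \eqref{eq:main}, $u(z_0)>0$, $\theta=u(z_0)^{2-q}$ and $z_0+Q^-_{3r}(\theta)\subset\Om$, then
\[
u(z_0)\le\gamma\Big(\frac{\sup_{z_0+Q_r^-(\theta)}u}{u(z_0)}\Big)^{\beta}\inf_{B_r(x_0)}u(\cdot,t_0).
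\]
\end{theorem}

Estimates with a correction factor of this kind are known for subcritical equations in divergence form, see \cite{BIV,DGV12}. For fixed $q\ge2$, Theorems \ref{thm:harnack}--\ref{thm:holder} are essentially contained in \cite{KrS,WL,AJ}. Our contribution is the range $q<2$ and the uniformity across $q=2$.

Sections \ref{sec:pre} and \ref{sec:comp} contain the definitions and the comparison functions. Theorem \ref{thm:holder} is proved in Section \ref{sec:osc}, and the other theorems in Sections \ref{sec:forward} and \ref{sec:backward}. In Section \ref{sec:range} we show that, for both examples above, all inequalities of Theorem \ref{thm:harnack} fail when \eqref{eq:range} fails, the borderline exponent included.

\section{Prerequisites}\label{sec:pre}

We write $q'=q/(q-1)$, and $\alpha=q/(2-q)$ when $q<2$. The letter $C$ denotes universal constants. A $C^2$ function $\vp$ is \emph{flat} at $z_0$ if for every $k\in\mathbb N$
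\[
\vp(x,t)=\vp(z_0)+\partial_t\vp(z_0)(t-t_0)+O\big(\abs{x-x_0}^k+\abs{t-t_0}^2\big)\quad\text{as }(x,t)\to z_0 .
\]

\begin{definition}\label{def:visc}
A function $u\in C(\Om)$ is an $F$-supersolution if, whenever $\vp\in C^2$ and $u-\vp$ has a local minimum at $z_0\in\Om$, we have at $z_0$
\[
\begin{cases}
\partial_t\vp\ge\abs{\nabla\vp}^{q-2}F(\nabla\vp,D^2\vp)&\text{if }\nabla\vp(z_0)\neq0,\\
\partial_t\vp\ge0&\text{if $\vp$ is flat at }z_0.
\end{cases}
\]
A supersolution is an $\M^-$-supersolution, and $u$ is a subsolution if $-u$ is a supersolution. We say that $u$ solves \eqref{eq:main} if it is an $F$-supersolution and a subsolution.
\end{definition}

Flat functions are admissible in the sense of Ohnuma and Sato \cite{OS}. Hence viscosity solutions in the sense of \cite{OS,KS} are solutions in our sense. Since $F\ge\M^-$, every $F$-supersolution is a supersolution. All these classes are invariant under adding constants and under the scaling
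\[
u\mapsto M^{-1}u(x_0+rx,\;t_0+M^{2-q}r^qt),\qquad M,r>0 .
\]

We only compare solutions with smooth functions. Call a $C^2$ function $\Phi$ an \emph{$F$-barrier} if at every point either $\nabla\Phi\ne0$ and $\partial_t\Phi\le\abs{\nabla\Phi}^{q-2}F(\nabla\Phi,D^2\Phi)$, or $\Phi$ is flat and $\partial_t\Phi\le0$.

\begin{lemma}\label{le:comp}
Let $D\subset\R^n\times(t_0,t_1)$ be bounded and open, and let $u,\Phi\in C(\ol D)$ be an $F$-supersolution and an $F$-barrier in $D$, respectively. If $\Phi\le u$ on $\partial D\cap\{t<t_1\}$, then $\Phi\le u$ in $\ol D$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function $u-\Phi+\eps/(t_1-t)$ attains a negative minimum in $D$. At that point the test function $\Phi-\eps/(t_1-t)$ violates Definition \ref{def:visc}.
\end{proof}

Fix a smooth non-decreasing function $\chi$ on $[0,\infty)$ such that $\chi=0$ on $[0,\frac12]$, $0<\chi<1$ on $(\frac12,1)$, $\chi=1$ on $[1,\infty)$, and $\chi(s)=e^{-1/(s-1/2)}$ for $s$ slightly larger than $\frac12$. Then $\chi^{q-1}$ and $\chi^{q-2}\chi'$, extended by zero to $s\le\frac12$, are continuous in $(s,q)\in[0,\infty)\times(1,\infty)$.

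\section{Comparison functions}\label{sec:comp}

We begin with the profile of the self-similar barrier. Given $a>0$, we denote throughout
\[
m:=q+a(q-2).
\]

\begin{lemma}\label{le:profile}
There are constants $a,\kappa,c_0>0$, $s_0\in(0,1)$ and a smooth function $f:[0,1]\to[0,1]$ such that $f$ is constant on $[0,s_0]$, $f'<0$ on $(s_0,1]$, $f(\frac12)\ge c_0$, $f(1)=0$, and $\phi(x)=f(\abs x)$ satisfies
\begin{equation}\label{eq:profile}
\abs{\nabla\phi}^{q-2}F(\nabla\phi,D^2\phi)\ge-\kappa\big(af(s)+sf'(s)\big)\qquad\text{for }s=\abs x\in(s_0,1).
\end{equation}
The constants $a,\kappa,c_0$ are universal up to a dependence on $N$. If \eqref{eq:range} holds, they can be chosen so that $m$ is a positive universal constant.
\end{lemma}

\begin{proof}
For $\beta>N-2$, $\beta>0$, let $f_\beta(s)=\exp\big(-\beta\int_0^s\chi(r)r^{-1}dr\big)$. Then $sf_\beta'=-\beta\chi f_\beta$, and $f_\beta(s)=f_\beta(1)s^{-\beta}$ for $s\ge1$. With $s=\abs x$ and $e=-x/s$, the Hessian of $f_\beta(\abs x)$ is
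\[
\frac{\abs{f_\beta'}}s\,(N\,e\otimes e-I)+\Big(f_\beta''+\frac{N-1}sf_\beta'\Big)e\otimes e .
\]
By \eqref{eq:F1} and \eqref{eq:F2}, the left side of \eqref{eq:profile} for this function is at least $G:=\lambda E_+-\Lambda E_-$ when $s>\frac12$, where
\[
E:=\abs{f_\beta'}^{q-2}\Big(f_\beta''+\frac{N-1}sf_\beta'\Big)
=s^{-q}(\beta f_\beta)^{q-1}\big(\chi^{q-1}(\beta\chi+2-N)-s\chi^{q-2}\chi'\big).
\]
Extended by zero to $s\le\frac12$, the function $G$ is continuous in $(s,\beta,q)$. Since $\beta>N-2$, there is $s_1<1$ such that $G>0$ on $[s_1,\infty)$. We will find $\beta,a,\kappa$ and $S\ge2$ such that
\begin{equation}\label{eq:strict}
G+\kappa\big(a(f_\beta-f_\beta(S))+sf_\beta'\big)>0\quad\text{on }[0,S].
\end{equation}
Then $f(s)=f_\beta(Ss)-f_\beta(S)$ satisfies \eqref{eq:profile} with $S^q\kappa$ in place of $\kappa$. Both \eqref{eq:strict} and the inequality $m>0$ persist under small changes of $q$. Hence finitely many choices of $(\beta,a,\kappa,S)$ cover $J$, which gives the universality.

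\emph{Any $q>1$.} Take $\beta=N$ and $S=2$. Choose $\kappa$ so small that $G+\kappa sf_\beta'>0$ on $[s_1,2]$, and then $a$ so large that \eqref{eq:strict} holds on $[0,s_1]$. This proves the first claim. It also proves the second one when $q\ge2$, because then $m\ge2$.

\emph{The case $q<2$ under \eqref{eq:range}.} Now the range condition says that $\alpha>N-2$. Put
\[
P:=G/f_\beta+\kappa(a-\beta\chi),
\]
so that the left side of \eqref{eq:strict} equals $f_\beta P-\kappa af_\beta(S)$. First let $a=\beta=\alpha$. Then $P>0$ on $[s_1,1]$ for every $\kappa>0$. As $\chi\le\chi(s_1)<1$ on $[0,s_1]$, we can fix $\kappa$ so large that $P>0$ on $[0,1]$. By continuity this remains true for $a=\alpha-\eps$ and $\beta=\alpha+\eps$ with a small $\eps>0$, and we fix these values. Then $m=\eps(2-q)>0$.

For $s\ge1$ the quotient $G/f_\beta$ is a positive multiple of $s^{\beta(2-q)-q}=s^{\eps(2-q)}$, and $\chi=1$. Therefore $P>0$ on $[0,\infty)$ and $P(s)\to\infty$ as $s\to\infty$. Choose $S_1\ge2$ such that $P>\kappa a$ on $[S_1,\infty)$, and then $S>S_1$ such that $\kappa af_\beta(S)<\min_{[0,S_1]}f_\beta P$. Now \eqref{eq:strict} holds on both $[0,S_1]$ and $[S_1,S]$.
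\end{proof}

Since $f\ge0$, inequality \eqref{eq:profile} remains valid if $a$ is increased. The same is then true of the next lemma.

\begin{lemma}\label{le:expand}
Let $u$ be an $F$-supersolution with $u(\cdot,t_0)\ge H>0$ in $B_\rho(x_0)$, and let $R\ge\rho$. Suppose that $\ol B_R(x_0)\times[t_0,t_1]\subset\Om$ and that $u\ge0$ in this cylinder.
\begin{enumerate}
\item[(i)] If $t_1-t_0=\kappa^{-1}H^{2-q}\rho^q\int_1^{R/\rho}s^{m-1}ds$, then $u(\cdot,t_1)\ge c_0H(\rho/R)^a$ in $B_{R/2}(x_0)$.
\item[(ii)] If $t_1-t_0=\rho^q\int_0^{\tau_1}(He^{-a\kappa\tau})^{2-q}d\tau$, then $u(\cdot,t_1)\ge c_0He^{-a\kappa\tau_1}$ in $B_{\rho/2}(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=1$ in case (i) and $j=0$ in case (ii). Put $g=He^{-a\kappa\tau}$ and $\varrho=\rho e^{j\kappa\tau}$, where $\tau$ is related to $t$ by $dt/d\tau=g^{2-q}\varrho^q$ and $t(0)=t_0$. Consider $\Phi=gf(s)$ with $s=\abs{x-x_0}/\varrho$ in the set $D=\{s<1,\ t_0<t<t_1\}$. As $f'\le0$,
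\[
\partial_t\Phi=-\kappa g^{q-1}\varrho^{-q}(af+jsf')\le-\kappa g^{q-1}\varrho^{-q}(af+sf').
\]
For $s>s_0$ the right side is at most $\abs{\nabla\Phi}^{q-2}F(\nabla\Phi,D^2\Phi)$ by \eqref{eq:profile}. For $s\le s_0$ the function $\Phi$ is flat, because $f$ is smooth and constant on $[0,s_0]$, and $\partial_t\Phi<0$. So $\Phi$ is an $F$-barrier. It vanishes on the lateral boundary of $D$ and is at most $H$ at $t=t_0$, and hence $\Phi\le u$ by Lemma \ref{le:comp}. The time $t_1$ corresponds to $\varrho=R$ in (i) and to $\tau=\tau_1$ in (ii).
\end{proof}

When $m>0$, part (i) can be written in terms of $h=H\rho^a$ as
\begin{equation}\label{eq:expand}
t_1-t_0=\frac{h^{2-q}}{\kappa m}\,(R^m-\rho^m)\quad\Longrightarrow\quad u(\cdot,t_1)\ge c_0hR^{-a}\ \text{ in }B_{R/2}(x_0).
\end{equation}

For the elliptic inequality we also need a supersolution with infinite lateral boundary values. The idea is from \cite{KPS}.

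\begin{lemma}\label{le:upper}
Let $q<2$, let $u$ be a subsolution, and let $\ol B_R(x_0)\times[t_0,t_1]\subset\Om$. Then
\[
u(x_0,t_1)\le\max_{\ol B_R(x_0)}u(\cdot,t_0)+C\Big(\frac{t_1-t_0}{R^q}\Big)^{\frac1{2-q}}.
\]
\end{lemma}

\begin{proof}
We may assume that $z_0=0$, $R=1$ and that the maximum is zero. Let $\zeta(s)=\int_0^s\chi\big/\int_0^1\chi$ and $w=K(1-\zeta)^{-\alpha}$ on $[0,1)$. Since $(\alpha+1)(q-1)+1=\alpha$, we have for $s>\frac12$
\[
\Lambda(w')^{q-2}\Big(\abs{w''}+\frac{n-1}sw'\Big)\le CK^{q-1}(1-\zeta)^{-\alpha}=CK^{q-2}w\le\frac w{2-q},
\]
provided that $K$ is a large universal constant. Thus $-W$ is an $\M^-$-barrier, where $W=(t+\eps)^{1/(2-q)}w(\abs x)$. Lemma \ref{le:comp}, applied to $-u$ in $B_s\times(0,t_1)$ with $s$ close to $1$, gives $u(0,t_1)\le K(t_1+\eps)^{1/(2-q)}$. Let $\eps\to0$.
\end{proof}

\section{Oscillation estimates}\label{sec:osc}

In this section $q>1$ is arbitrary, and $a,\kappa,c_0$ are the constants of Lemma \ref{le:profile} for $F=\M^-$ and $N=N_0$.

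The first lemma is a version of the basic measure estimate of Arya and Julin \cite[Section 3]{AJ}, and it uses the same test function $\abs x^{q'}$. We include a proof, carried out on single time slices, because we need it for Definition \ref{def:visc} and uniformly in $q$.

\begin{lemma}\label{le:measure}
Let $u\ge0$ be a supersolution in a neighborhood of $\ol B_1\times[-T,0]$ such that $\min_{\ol B_{1/8}}u(\cdot,0)\le1$. Then
\[
\abs{\{u\le4\}\cap(B_1\times(-T,0))}\ge C^{-1}\min\{T,1\}^{n+1}.
\]
\end{lemma}

\begin{proof}
Let $w$ be a quadratic inf-convolution of $u$ in $(x,t)$, see \cite[Chapter 5]{CC}, so close to $u$ that $u-1\le w\le u$ in the cylinder. Near the cylinder, $w$ is non-negative, Lipschitz and semiconcave. It is a supersolution because Definition \ref{def:visc} is translation invariant. By Alexandrov's theorem $w$ is twice differentiable almost everywhere, and at such points $\partial_tw\ge\abs{\nabla w}^{q-2}\M^-(D^2w)$ if $\nabla w\ne0$. Define
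\[
\psi(x)=h(\abs x),\quad h(r)=(4r)^{q'},\qquad
U(y,t)=\min_{x\in\ol B_1}\big(w(x,t)+\psi(x-y)\big)\quad\text{for }y\in B_{1/8}.
\]
Then $U$ is non-negative and Lipschitz, $U(y,0)\le2$, and $\psi(x-y)>3$ for $\abs x=1$.

\textbf{Step 1: Bounds for $U$.} For $\eta>0$ let $h_\eta(r)=\int_0^rh'(s)\chi(s/\eta)\,ds$, so that $h-h(\eta)\le h_\eta\le h$. Since $(h')^{q-1}$ is a constant multiple of $r$, the quantity $(h_\eta')^{q-2}(\abs{h_\eta''}+h_\eta'/r)$ is bounded independently of $\eta$. Hence $-h_\eta(\abs{x-y})-C_1t$ is an $\M^-$-barrier for a universal $C_1\ge1$. Let $-T\le t_1<t_2\le0$ and $k=\min\{U(y,t_1),3\}$. We compare $w$ in $B_1\times(t_1,t_2)$ with
\[
k-h(\eta)-h_\eta(\abs{x-y})-C_1(t-t_1)
\]
and let $\eta\to0$. This gives $U(y,t_2)\ge k-C_1(t_2-t_1)$.

It suffices to prove the lemma for $T\le1/(2C_1)$. Then the choice $t_2=0$ shows that $U\le\frac52$, and consequently $\partial_tU+C_1\ge0$ almost everywhere. For each $y$ we have $\int_{-T}^0(\partial_tU+C_1)\,dt\le\frac52$. By Chebyshev's inequality and Fubini's theorem, the sets
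\[
G_t=\{y\in B_{1/8}:\ \partial_tU(y,t)\text{ exists and is at most }5/T\}
\]
satisfy $\int_{-T}^0\abs{G_t}\,dt\ge\frac T2\abs{B_{1/8}}$.

\textbf{Step 2: A single time slice.} Fix $t\in(-T,0)$ such that $w$ is twice differentiable at $(x,t)$ for almost every $x$. Let $E_t=\{x\in\ol B_1:w(x,t)\le3\}$. We claim that $\abs{G_t}\le CT^{-n}\abs{E_t}$. Integrating this in $t$ proves the lemma.

Let $K\subset G_t\setminus E_t$ be compact, and let $\Gamma$ be the set of all minimizers in the definition of $U(y,t)$ with $y\in K$. Since $U\le\frac52$, the set $\Gamma$ is a compact subset of $E_t\cap B_1$. In particular it has positive distance from $K$. At the points of $\Gamma$ the semiconcave function $w(\cdot,t)$ is therefore touched from below by functions that are uniformly $C^2$ in neighborhoods of a fixed size. It follows that $w(\cdot,t)$ is differentiable at these points and that its gradient is Lipschitz on $\Gamma$. The point $y=Y(x)$ corresponding to $x\in\Gamma$ is determined by
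\[
\nabla w(x,t)+\nabla\psi(x-Y(x))=0 .
\]
As $\nabla\psi$ is a diffeomorphism of $\R^n\setminus\{0\}$, the map $Y$ is Lipschitz from $\Gamma$ onto $K$, and $DY=I+(D^2\psi)^{-1}D^2w$ almost everywhere on $\Gamma$.

Take $x\in\Gamma$ such that $w$ is twice differentiable at $(x,t)$. Let $y=Y(x)$ and $\varrho=\abs{x-y}^{q'-2}$. The eigenvalues of $D^2\psi(x-y)$ and the number $\abs{\nabla w}^{2-q}=\abs{\nabla\psi(x-y)}^{2-q}$ are all comparable to $\varrho$. The function $s\mapsto w(x,s)-U(y,s)$ has a minimum at $s=t$, so $\partial_tw(x,t)=\partial_tU(y,t)\le5/T$. Thus
\[
D^2w\ge-D^2\psi\ge-C\varrho I\qquad\text{and}\qquad\M^-(D^2w)\le C\varrho/T .
\]
This yields $\abs{D^2w}\le C\varrho/T$ and $\abs{DY}\le C/T$. By the area formula, $\abs K\le CT^{-n}\abs{E_t}$. Since $K$ was arbitrary and $\abs{G_t\cap E_t}\le\abs{E_t}$, the claim follows.
\end{proof}

The next lemma is the covering argument. Its last term is the loss at the top of the cylinder.

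\begin{lemma}\label{le:cover}
There are universal $L>1$ and $\mu\in(0,1)$ with the following property. Let $I$ be a bounded open interval and let $v\ge0$ be a supersolution in a neighborhood of $\ol B_5\times\ol I$. Let $\ell>0$ and $r_0\in(0,1]$, and suppose that
\begin{equation}\label{eq:dense}
\min_{\ol B_{r_0}(y)}v(\cdot,t)\le\ell\qquad\text{whenever }t\in I\text{ and }B_{r_0}(y)\subset B_1 .
\end{equation}
Then $V(k):=\abs{\{v>k\}\cap(B_1\times I)}$ satisfies
\[
V(L\ell)\le(1-\mu)V(\ell)+C\ell^{2-q}r_0^q .
\]
\end{lemma}

\begin{proof}
Set
\[
L_1=\frac{2\cdot64^a}{c_0},\qquad L=4L_1,\qquad\Theta=\frac1\kappa\int_1^{64}s^{m-1}ds,\qquad\theta=4\cdot16^{-q}\,\Theta\,(L_1\ell)^{2-q}.
\]
Let $D$ be the set of $(x,t)\in B_1\times I$ such that $v(x,t)>\ell$ and $t+\theta r_0^q\in I$. Then $\abs D\ge V(\ell)-\abs{B_1}\theta r_0^q$.

Fix $(x,t)\in D$. The balls $B_r((1-r)x)$, $0<r\le1$, increase with $r$ and lie in $B_1$. By \eqref{eq:dense} and continuity, there is a smallest $\rho\in(0,r_0]$ such that $v(x_1,t+\theta\rho^q)\le\ell$ for some $x_1\in\ol B_\rho((1-\rho)x)$. Let $x'=(1-\rho/2)x$. Since $2^{-q}<\frac12$, the minimality of $\rho$ shows that
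\[
v>\ell\quad\text{in}\quad Z:=B_{\rho/2}(x')\times\big(t+\tfrac12\theta\rho^q,\;t+\tfrac34\theta\rho^q\big)\subset B_1\times I .
\]

Suppose that $v\ge L_1\ell$ in $B_{\rho/16}(x')$ at the time $t+\frac34\theta\rho^q$. We use Lemma \ref{le:expand}(i) with $R=4\rho$. The elapsed time is $\theta\rho^q/4$, so we obtain $v(\cdot,t+\theta\rho^q)\ge2\ell$ in $B_{2\rho}(x')$. This is impossible, since that ball contains $x_1$. Hence the minimum of $v$ over $\ol B_{\rho/16}(x')$ at the top of $Z$ is at most $L_1\ell$. The scaling with level $L_1\ell$ and radius $\rho/2$ maps $Z$ to $B_1\times(-8^{-q}\Theta,0)$, and Lemma \ref{le:measure} gives
\[
\abs Z\le C\abs{Z\cap\{\ell<v\le L\ell\}} .
\]

The cylinder $\hat Z=(x,t)+Q_\rho(\theta)$ contains $Z$, and $\abs{\hat Z}=2^{n+3}\abs Z$. It is the ball of radius $\rho$ about $(x,t)$ in the metric $\max\{\abs{x-y},(\abs{t-s}/\theta)^{1/q}\}$. By Vitali's covering lemma, there are countably many disjoint cylinders $\hat Z_i$ whose fivefold dilates in this metric cover $D$. Therefore
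\[
V(\ell)-\abs{B_1}\theta r_0^q\le\abs D\le C\sum_i\abs{Z_i}\le C\big(V(\ell)-V(L\ell)\big),
\]
and the claim follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
\textbf{Step 1: Long cylinders.} Let $v$ and $I$ be as in Lemma \ref{le:cover}, let $T=\abs I$, and suppose that $\min_{\ol B_1}v(\cdot,t)\le1$ for all $t\in I$. Applying that lemma with $r_0=1$ and $\ell=1,L,\dots,L^{k-1}$, we get
\[
V(L^k)\le(1-\mu)^k\abs{B_1}T+C\sum_{j<k}L^{j(2-q)} .
\]
Fix $k$ with $(1-\mu)^k\le\frac14$, put $H=L^k$, and then fix a large $T$. For these universal $H$ and $T$,
\begin{equation}\label{eq:long}
\abs{\{v>H\}\cap(B_1\times I)}<\tfrac12\abs{B_1\times I}.
\end{equation}

\textbf{Step 2: Reduction of the oscillation.} Let $I=(-T-1,-1)$ and
\[
\delta=\frac{e^{-a\kappa(T+1)}}{3H},\qquad g(\tau)=\delta e^{-a\kappa\tau},\qquad t(\tau)=-\int_\tau^0g(s)^{2-q}ds .
\]
The numbers $T_0=-t(-1)$ and $T_1=-t(-T-1)$ are universal. Let $u$ be a solution with $0\le u\le1$ in $B_6\times(-2T_1,0]$. Both $u_1=u$ and $u_2=1-u$ are supersolutions. Define
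\[
v_i(x,\tau)=\frac{u_i(x,t(\tau))}{g(\tau)},\qquad i=1,2 .
\]
We check that these are supersolutions as well. Suppose that $\vp$ touches $v_i$ from below. Then the function $\tilde\vp$ given by $\tilde\vp(x,t(\tau))=g(\tau)\vp(x,\tau)$ touches $u_i$ from below, and it is flat if $\vp$ is. At the contact point
\[
\partial_\tau\vp=g^{1-q}\partial_t\tilde\vp+a\kappa v_i\ge g^{1-q}\partial_t\tilde\vp .
\]
The claim follows because the spatial operator is homogeneous of degree $q-1$.

Suppose that $\min_{\ol B_1}v_i(\cdot,\tau)\le1$ for all $\tau\in I$ and both values of $i$. By \eqref{eq:long}, there is a point of $B_1\times I$ at which both $v_1\le H$ and $v_2\le H$. At that point $1=g(v_1+v_2)\le2Hg\le\frac23$, which is absurd.

Hence $u_i(\cdot,t(\tau_0))\ge g(\tau_0)$ in $B_1$ for some $i$ and some $\tau_0\in I$. Lemma \ref{le:expand}(ii) gives $u_i(\cdot,t(\tau))\ge c_0g(\tau)\ge c_0\delta$ in $B_{1/2}$ for all $\tau\in[\tau_0,0]$. In particular,
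\[
\osc_{B_{1/2}\times[-T_0,0]}u\le1-c_0\delta .
\]

\textbf{Step 3: Iteration.} Let $z_0=0$. Fix a universal $\varrho$ with $6\varrho\le1$ and $2T_1\varrho^q\le1$. If the oscillation of a solution $u$ in $Q_1^-(1)$ is at most $1$, then Step 2 applies to $u(\varrho x,\varrho^qt)$ after we subtract a constant. After scaling, we find a universal $\eta\in(0,\frac12)$ such that for all $\rho,\omega>0$
\[
\osc_{Q_\rho^-(\omega^{2-q})}u\le\omega\quad\Longrightarrow\quad\osc_{Q_{\eta\rho}^-(\omega^{2-q})}u\le(1-\eta)\omega .
\]
Put $\omega_k=(1-\eta)^k\omega$ and $r_k=\eta^k(1-\eta)^kr$. Then $Q^-_{r_{k+1}}(\omega_{k+1}^{2-q})\subset Q^-_{\eta r_k}(\omega_k^{2-q})$. By induction, the oscillation of $u$ in $Q^-_{r_k}(\omega_k^{2-q})$ is at most $\omega_k$. Since $q\ge2-q$, this cylinder contains $Q^-_{\zeta^kr}(\omega^{2-q})$, where $\zeta=\eta(1-\eta)^2$. The theorem follows with $\nu$ defined by $\zeta^\nu=1-\eta$.
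\end{proof}

\section{Forward intrinsic Harnack's inequality}\label{sec:forward}

We now assume \eqref{eq:range} and take $a,\kappa,c_0$ from Lemma \ref{le:profile} for the given $F$, with $m>0$. All parts of Theorem \ref{thm:harnack} will be derived from the following estimate.

\begin{proposition}\label{prop:spread}
There are universal $c_1$ and $C_0\ge1$ with the following property. Let $u\ge0$ solve \eqref{eq:main}, let $u(z_0)\ge M>0$ and $0<r\le R$, and put
\[
t_1=t_0+c_1M^{2-q}r^{q-m}R^m .
\]
If $\ol B_{C_0R}(x_0)\times[t_0-M^{2-q}r^q,t_1]\subset\Om$, then $u(\cdot,t_1)\ge C_0^{-1}M(r/R)^a$ in $B_R(x_0)$.
\end{proposition}

\begin{proof}
By scaling we may assume that $z_0=0$ and $M=r=1$.

\textbf{Step 1: Choice of a point.} Fix a universal $\eps>0$ such that
\[
\eps\sum_{k\ge0}2^{-k/a}\le1\qquad\text{and}\qquad2\eps^q\sum_{k\ge0}2^{-km/a}\le1 .
\]
This is possible because $m>0$. For a point $z$ with $u(z)\ge1$, define
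\[
\rho(z)=\eps u(z)^{-1/a},\qquad P(z)=z+Q^-_{\rho(z)}\big((2u(z))^{2-q}\big).
\]
The height of $P(z)$ is $2^{2-q}\eps^qu(z)^{-m/a}$. Start from $z_0=0$. If $u>2u(z_k)$ somewhere in $P(z_k)$, let $z_{k+1}$ be such a point. Then $u(z_k)\ge2^k$, and by the choice of $\eps$ all the cylinders $P(z_k)$ lie in $\ol B_1\times[-1,0]$. Since $u$ is bounded there, the process stops at a point $\hat z=(\hat x,\hat t)$. With $\hat M=u(\hat z)\ge1$, we have $0\le u\le2\hat M$ in $P(\hat z)$.

\textbf{Step 2: A lower bound near this point.} Let $\delta=8^{-1/\nu}$ and $\rho=\delta\rho(\hat z)\le1$. Theorem \ref{thm:holder}, applied in $P(\hat z)$ with $\omega=2\hat M$, gives $u(\cdot,\hat t)\ge\hat M/2$ in $B_\rho(\hat x)$. We have no upper bound for $\hat M$, but the number
\[
h=\tfrac12\hat M\rho^a=\tfrac12(\delta\eps)^a
\]
is universal.

\textbf{Step 3: Spreading the bound.} Let $c_2=h^{2-q}/(\kappa m)$ and $c_1=4^mc_2$. Define $\tilde R$ by
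\[
\tilde R^m=\rho^m+\frac{t_1-\hat t}{c_2}=\rho^m+(4R)^m+\frac{\abs{\hat t}}{c_2}.
\]
Then $4R\le\tilde R\le CR$. For a large universal $C_0$ we have $\ol B_{\tilde R}(\hat x)\subset\ol B_{C_0R}$, so \eqref{eq:expand} applies. It yields $u(\cdot,t_1)\ge c_0h\tilde R^{-a}\ge C_0^{-1}R^{-a}$ in $B_{\tilde R/2}(\hat x)\supset B_R$.
\end{proof}

In the proof of Theorem \ref{thm:harnack} we normalize $z_0=0$, $r=1$ and $u(0,0)=1$, so that $\theta=c$. The size of every cylinder used below is bounded in terms of $c$ and universal constants. We choose $\sigma$ so that all of them lie in $Q_\sigma(c)$. Set
\[
c_*=c_1\max\{1,(2C_0)^{2-q}\}.
\]

\begin{proof}[Proof of the right inequality in \eqref{eq:harnack} for $c\ge c_*$]
Apply Proposition \ref{prop:spread} with $M=r=1$ and $R=(c/c_1)^{1/m}\ge1$. Then $t_1=c$, and $u(\cdot,c)\ge C_0^{-1}R^{-a}$ in $B_1$.
\end{proof}

The same barrier shows that sublevel sets of a supersolution are dense on each earlier time slice. For $q>2$ this is the propagation of boundedness in \cite{AJ}. Together with Lemma \ref{le:cover} it gives the weak inequality.

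\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $z_0=0$ and $M=r=1$. Define $h$ and $c$ by
\[
c_0h\,(2\cdot3^{1/m})^{-a}=2,\qquad c=\frac{2^mh^{2-q}}{\kappa m}.
\]
Let $I=(-2c,-c)$ and let $\sigma$ be large. Suppose that $u(\cdot,t)\ge h\rho^{-a}$ in a ball $B_\rho(y)\subset B_1$ for some $t\in I$. The radius given by $R^m=\rho^m+2^m\abs t/c$ lies in $[2,2\cdot3^{1/m}]$. Hence \eqref{eq:expand} yields $u(0,0)\ge c_0hR^{-a}\ge2$, a contradiction.

It follows that \eqref{eq:dense} holds for $v=u$ with $\ell=hL^k$ and $r_0=L^{-k/a}$, for every $k\ge0$. By Lemma \ref{le:cover},
\[
V(hL^{k+1})\le(1-\mu)V(hL^k)+CL^{-km/a}.
\]
Since $m>0$, we get $V(hL^k)\le C\zeta^k$ with a universal $\zeta<1$. Choosing $\eps$ with $L^\eps\zeta<1$ and summing over $k$, we obtain $\int_{B_1\times I}u^\eps\le C$.
\end{proof}

\section{Backward and elliptic Harnack's inequalities}\label{sec:backward}

We keep the constants and the normalization of the previous section.

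\begin{proof}[Proof of the left inequality in \eqref{eq:harnack} for $c\ge c_*$]
Define $R\ge1$ by $c_1(2C_0)^{2-q}R^q=c$, and let $M=2C_0R^a$. Then $c_1M^{2-q}R^m=c$. Suppose that $u(y,-c)\ge M$ for some $y\in B_1$. Proposition \ref{prop:spread}, applied at $(y,-c)$ with $r=1$, gives $u(\cdot,0)\ge2$ in $B_R(y)$. This ball contains the origin, where $u=1$. Hence $u(\cdot,-c)<M$ in $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack} for $q<2$ and $c>0$]
It is enough to bound $u$ from above and below in $Q_1(c)$. This gives \eqref{eq:elliptic}, and \eqref{eq:harnack} follows from it by continuity.

Let $c'=\max\{c_*,c\}$. The backward inequality with radius $2$ and constant $c'$ bounds $u(\cdot,-2^qc')$ from above in $B_2$. Lemma \ref{le:upper} with $R=1$ then bounds $u$ from above in $Q_1(c)$.

For the lower bound, choose $R_1$ so large that $C(2c/R_1^q)^{1/(2-q)}\le\frac12$, where $C$ is the constant of Lemma \ref{le:upper}. As $u(0,0)=1$, that lemma provides $y\in\ol B_{R_1}$ with $u(y,-2c)\ge\frac12$. Since $q-m=a(2-q)>0$, we can fix $\rho\in(0,1]$ so small that
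\[
c_12^{q-2}\rho^{q-m}(R_1+1)^m\le c .
\]
Given $t\in(-c,c)$, define $R$ by $c_12^{q-2}\rho^{q-m}R^m=t+2c$. Then $R\ge R_1+1$, and $R$ is bounded above independently of $t$. We apply Proposition \ref{prop:spread} at $(y,-2c)$ with $M=\frac12$ and radii $\rho$ and $R$. It gives $u(\cdot,t)\ge(2C_0)^{-1}(\rho/R)^a$ in $B_R(y)\supset B_1$.
\end{proof}

Without the range condition, Step 1 in the proof of Proposition \ref{prop:spread} is not available. The supremum of $u$ then enters the estimate.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $z_0=0$, $r=1$ and $u(0,0)=1$, and put $M=\sup_{Q_1^-(1)}u\ge1$. For $\rho_0=M^{-1/\alpha}$ we have $Q^-_{\rho_0}(M^{2-q})\subset Q_1^-(1)$. By Theorem \ref{thm:holder},
\[
u\ge\tfrac12\quad\text{in }Q^-_\rho(M^{2-q})\supset B_\rho\times(-\rho^q,0],\qquad\rho=(4M)^{-1/\nu}\rho_0 .
\]
Take the constants of Lemma \ref{le:profile} for $F=\M^-$, and increase $a$ until $\kappa m\le-1$. Then
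\[
t_*:=\kappa^{-1}2^{q-2}\rho^q\int_1^{2/\rho}s^{m-1}ds<\rho^q .
\]
Lemma \ref{le:expand}(i), started at the time $-t_*$ with $H=\frac12$ and $R=2$, gives $u(\cdot,0)\ge\frac12c_0(\rho/2)^a$ in $B_1$. This is the claim with $\beta=a(1/\nu+1/\alpha)$.
\end{proof}

\section{Optimality of the range of exponents}\label{sec:range}

Let $\lambda_1,\lambda_2>0$ and
\[
F(\xi,X)=\lambda_2\Tr X+(\lambda_1-\lambda_2)\frac{\langle X\xi,\xi\rangle}{\abs\xi^2},\qquad N=1+\frac{(n-1)\lambda_2}{\lambda_1}.
\]
For $(\lambda_1,\lambda_2)=(p-1,1)$ this is the operator in \eqref{eq:model}. For $(\lambda_1,\lambda_2)=(\lambda,\Lambda)$ we have $N=N_0$, and the corresponding equation is of the form \eqref{eq:lin}. The following counterexample therefore applies to both examples of the introduction. It is a classical Barenblatt-type solution of the $q$-parabolic equation, see \cite{DGV12}, taken in the fictitious dimension of \cite{PV}.

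\begin{proposition}
Let $1<q<2$ and $(2-q)(N-1)\ge2$. Then $\partial_tu=\abs{\nabla u}^{q-2}F(\nabla u,D^2u)$ has a solution $u\ge0$ in $\R^{n+1}$ with $u(0,0)=1$ and
\[
\lim_{t\to\infty}u(0,t)=0,\qquad\lim_{t\to-\infty}u(0,t)=\infty,\qquad\lim_{\abs x\to\infty}u(x,0)=0 .
\]
Consequently, for any $c$ and $\gamma$, both inequalities in \eqref{eq:harnack} and the inequality \eqref{eq:elliptic} fail at $z_0=0$ when $r$ is large.
\end{proposition}

\begin{proof}
Let $d=1+(N-1)(q-1)$. In this proof we put
\[
m=q+d(q-2)=(q-1)\big(2-(2-q)(N-1)\big)\le0,\qquad\kappa=\frac{\lambda_1\alpha^{q-1}}{q-1}.
\]
The function $f(s)=(1+s^{q'})^{-\frac{q-1}{2-q}}$ satisfies $(-f')^{q-1}=\alpha^{q-1}sf$. Hence, for $\phi(x)=f(\abs x)$ and $s=\abs x>0$,
\[
\abs{\nabla\phi}^{q-2}F(\nabla\phi,D^2\phi)=\lambda_1\abs{f'}^{q-2}\Big(f''+\frac{N-1}sf'\Big)=-\kappa\,(d\,f+sf').
\]
It follows that $u=R(t)^{-d}f(\abs x/R(t))$ is a classical solution for $x\ne0$ provided that $R'=\kappa R^{1-m}$. If $m=0$, take $R=e^{\kappa t}$. If $m<0$, take $R=(1+m\kappa t)^{1/m}$ for $t<T:=1/(\abs m\kappa)$, and set $u=0$ for $t\ge T$. The stated limits are clear.

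It remains to check the points where the gradient vanishes. Consider a point $(0,t)$, with $t<T$ if $m<0$. There $\partial_tu<0$, so the subsolution condition holds. No flat function touches $u$ from below, because $u(0,t)-u(x,t)$ is comparable to $\abs x^{q'}$ for small $x$. Finally, if $m<0$, then $0\le u\le(1-t/T)_+^{d/\abs m}$, and $d/\abs m>1$ because $\abs m=d(2-q)-q<d$. Thus at points with $t\ge T$ every test function has $\nabla\vp=0$ and $\partial_t\vp=0$, and both conditions hold.
\end{proof}

\end{document}
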